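\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{defin}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Lip}{\mathrm{Lip}\,}
\newcommand{\I}[1]{\mathbb{I}_{\{#1\}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{\sc Critical Exponents in Donsker's Theorem\\ for Near-Epoch Dependent\\ and Weakly Dependent Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

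\begin{document}
\maketitle

\begin{abstract}
Many time series are not mixing. Their dependence is then measured either by how well they can be approximated by functions of nearby innovations, or by covariance inequalities for Lipschitz functions. We determine, on the scale of powers, the rates at which these conditions imply Donsker's theorem for the empirical distribution function. If the marginal distribution functions are $\kappa$-H\"older, near-epoch dependence in $L^s$ at rate $r^{-b}$ suffices as soon as $b>(1/s+1/\kappa)/2$. This is half the best exponent previously available in dimension one, and it holds in every dimension. For physical dependence measures of order $s\ge2$ the critical exponent is $(1+1/s+1/\kappa)/2$. For the $\eta$-coefficients of Doukhan and Louhichi, with bounded marginal densities, it is $1$. A single example shows that the theorem fails at each of these three exponents. No assumption is made on conditional distributions, and the observations need only be locally strictly stationary. The proof bounds the Fej\'er means of copula spectral density kernels directly, without bounding covariances of indicators lag by lag.
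\end{abstract}

\section{Introduction}

Since Donsker (1952), the weak convergence of the empirical process
\begin{equation}\label{emp}
Z_n(x):=\frac1{\sqrt n}\sum_{t=1}^n\big(\I{X_t\le x}-\p(X_t\le x)\big),\qquad x\in\R^d,
\end{equation}
has been the starting point for the asymptotic theory of quantiles, ranks, copulas and goodness-of-fit tests. For strongly mixing sequences the critical exponent is known. Rio (2000, Chapter~7) proved that $\alpha(r)=O(r^{-a})$ with $a>1$ suffices, whatever the dimension $d$.

Mixing, however, already fails for simple autoregressions with discrete innovations (Andrews, 1984). Two substitutes are in common use:
\begin{description}
\item[(i)] {\it approximation conditions}, which require $X_t$ to be within $O(r^{-b})$, in $L^s$, of a function of the innovations at distance at most $r$ from $t$; they include near-epoch dependence and the physical dependence measures of Wu (2005);
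\item[(ii)] {\it weak dependence conditions} in the sense of Doukhan and Louhichi (1999), which bound covariances between Lipschitz functions of the past and of the future.
\end{description}
Both are conditions on smooth functions of the data, and the indicators in \eqref{emp} are not smooth. The problem is to find how fast the coefficients in (i) and (ii) must decay for $Z_n$ to converge. It goes back to Billingsley (1968, Section~22), and has been approached in three ways.
\begin{description}
\item[(a)] {\it Smoothness of conditional laws.} Wu (2008) and Phandoidaen and Richter (2022) obtain good rates when the law of $X_t$ given the past is regular. This excludes the discrete innovations that motivate (i) and (ii).
\item[(b)] {\it Transfer to indicators, lag by lag.} See Berkes and Philipp (1977), Borovkova et al.\ (2001), Dedecker and Prieur (2007) and Berkes et al.\ (2009) for (i), and Doukhan and Louhichi (1999), Prieur (2002) and Doukhan et al.\ (2009) for (ii). The best result of this type that we know of is that of Dedecker (2010), for $d=1$. For a causal function of i.i.d.\ innovations with a $\kappa$-H\"older distribution function, the usual coupling bound on his coefficients leads to the condition $b>1/s+1/\kappa$.
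\item[(c)] {\it Moment bounds for smooth functions.} This method is due to Dehling et al.\ (2009). Durieu and Tusche (2014) extended it to polynomial rates in any dimension; for causal functions of i.i.d.\ innovations their exponent exceeds $(2d+1)/\kappa$.
\end{description}

In this paper we identify the critical exponents. Under (i), Donsker's theorem holds in every dimension when
\[
b>\frac12\Big(\frac1s+\frac1\kappa\Big),
\]
and it can fail when equality holds. For $L^2$ approximation and bounded densities the threshold is thus $3/4$, against $3/2$ in (b). The innovations may themselves be strongly mixing at Rio's rate. Under (ii), with bounded marginal densities, $\eta(r)=O(r^{-a})$ suffices for $a>1$ and does not suffice for $a=1$. For comparison, the invariance principle of Doukhan and Wintenberger (2007), which concerns only the partial sums of an $\eta$-dependent sequence, assumes $a>4$.

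Our setting is related to the quantile spectral analysis of Birr et al.\ (2017). Building on Dette et al.\ (2015), these authors describe serial dependence by the Fourier transform of the covariances of indicators, viewed as one kernel over all quantile levels. They also observe that this kernel can be localized in time using bivariate distribution functions alone. They work under $\beta$-mixing and with absolutely summable covariances, and do not consider conditions (i) or (ii). Near our thresholds, the lag-by-lag bound on covariances of indicators is barely better than $k^{-1/2}$, which is why method (b) loses a factor of two. We therefore estimate the Fej\'er means of the copula spectral density at frequency zero as a whole. The estimate is obtained by an induction on the length of the time window, in which all quantile levels are treated together. It shows that these means converge and are H\"older continuous in the quantile levels. The notion of local strict stationarity of Birr et al.\ (2017) then identifies the limiting covariance.

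Section~\ref{sec:def} introduces the kernels and a dependence condition that contains (i) and (ii). Section~\ref{sec:theory} presents the models covered, the limit theorem and the counterexample. The proofs are collected in the Appendix.

\section{Local copula kernels and dependence on the copula scale}\label{sec:def}

We consider a triangular array $(X_{t,n})_{1\le t\le n}$ of $\R^d$-valued random vectors, and usually drop the index $n$. Inequalities between vectors are coordinatewise, $|\cdot|$ is the maximum norm on $\R^d$, and $[n]:=\{1,\dots,n\}$. The letter $K\ge1$ denotes a fixed constant.

\subsection{Local copula kernels}

The following is the definition of Birr et al.\ (2017), written for vectors. It is satisfied by every strictly stationary sequence.

\begin{defin}\label{def:lss}
The array is {\em locally strictly stationary} if, for each $\vartheta\in(0,1)$, there is a strictly stationary process $(X^\vartheta_t)_{t\in\Z}$ such that, for all $n$, all $t,t'\in[n]$ and all $x,y\in\R^d$,
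\[
\big|\p(X_t\le x,X_{t'}\le y)-\p(X^\vartheta_t\le x,X^\vartheta_{t'}\le y)\big|
\le K\Big(\Big|\frac tn-\vartheta\Big|\vee\Big|\frac{t'}n-\vartheta\Big|+\frac1n\Big).
\]
\end{defin}

For such an array, put
\begin{equation}\label{fejer}
\gamma^\vartheta_k(x,y):=\Cov\big(\I{X^\vartheta_0\le x},\I{X^\vartheta_k\le y}\big),\qquad
\Gamma^\vartheta_q(x,y):=\sum_{|k|<q}\Big(1-\frac{|k|}q\Big)\gamma^\vartheta_k(x,y).
\end{equation}
When $d=1$ and $x,y$ are quantiles of $X_0^\vartheta$, the $\gamma_k^\vartheta$ are the time-varying copula cross-covariance kernels. Then $\Gamma_q^\vartheta/2\pi$ is the $q$th Fej\'er mean, at frequency zero, of the Fourier series that defines the local copula spectral density kernel. We do not assume that this series converges absolutely.

\subsection{Dependence on the copula scale}

A {\it scale} for the array is a map $G(x)=(G_1(x_1),\dots,G_d(x_d))$, where the $G_i$ are continuous distribution functions, such that
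\begin{equation}\label{scale}
\p\big(z<X_t^{[i]}\le z'\big)\le K\big(G_i(z')-G_i(z)\big)\qquad\text{for all } z<z',\ i,\ t,\ n.
\end{equation}
Here $X_t^{[i]}$ is the $i$th coordinate of $X_t$. For a stationary sequence with continuous marginals, the marginal distribution functions form a scale. We write $U_t:=G(X_t)\in[0,1]^d$.

For a function $\varphi$ of finitely many vectors, $\Lip\varphi$ is its Lipschitz constant for the distance $\sum_t|u_t-u_t'|$. We say that a set of integers $I'$ {\it follows $I$ at distance $r$} if $\min I'\ge\max I+r$.

\begin{defin}\label{def:app}
The array $(U_t)$ is {\em $\eta$-approximable with exponent $a$} if, for all $n$ and all integers $r\ge1$, there are random vectors $U_1^r,\dots,U_n^r$ in $[0,1]^d$ with the following two properties. First,
\begin{equation}\label{D1}
\p\big(|U_t-U_t^r|>\delta\big)\le Kr^{-a}/\delta\qquad\text{for all } t\in[n]\text{ and }\delta\ge r^{-a/2}.
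\end{equation}
Second, whenever $I'$ follows $I$ at distance $r$ and $\varphi,\varphi'$ are Lipschitz with values in $[-1,1]$,
\begin{equation}\label{D2}
\big|\Cov\big(\varphi(U^r_t,t\in I),\varphi'(U_t^r,t\in I')\big)\big|\le Kr^{-a}\big(|I|\,\Lip\varphi+|I'|\,\Lip\varphi'\big).
\end{equation}
\end{defin}

Condition \eqref{D1} says nothing about displacements smaller than $r^{-a/2}$. For $a>1$, these are negligible in comparison with the fluctuations of an empirical distribution function based on $r$ observations.

\section{Theoretical results}\label{sec:theory}

\subsection{Examples of $\eta$-approximable models}\label{sec:ex}

Throughout this subsection, $G$ is a scale whose components are H\"older continuous with exponent $\kappa\in(0,1]$. All bounds are uniform in $t$ and $n$.

\paragraph{3.1.1 Near-epoch dependent processes.} Let $(\xi_t)_{t\in\Z}$ be a sequence of random elements, which may depend on $n$, with strong mixing coefficients $\alpha(r)$.
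\begin{description}
\item[(NED)] We have $\alpha(r)=O(r^{-a_0})$ for some $a_0>1$. There are functions $X_t^{(r)}$ of $\xi_{t-r},\dots,\xi_{t+r}$ such that, for some $s\in[1,\infty)$,
\[
\big\|1\wedge|X_t-X_t^{(r)}|\big\|_s=O(r^{-b}),\qquad b>\tfrac12(1/s+1/\kappa).
\]
\end{description}
No moments of $X_t$ are required.

\begin{lemma}\label{lem:ned}
Under (NED), $(U_t)$ is $\eta$-approximable with an exponent $a>1$.
\end{lemma}

\paragraph{3.1.2 Causal functions of independent innovations.} Let $X_t=H_{t,n}(\xi_t,\xi_{t-1},\dots)$ with i.i.d.\ $\xi_t$. Let $\Delta_s(k)$ be the supremum over $t,n$ of the $L^s$ norm of the change in $X_t$ when $\xi_{t-k}$ is replaced by an independent copy (Wu, 2005).
\begin{description}
\item[(PD)] For some $s\in[2,\infty)$, we have $X_t\in L^s$ and $\Delta_s(k)=O(k^{-b'})$ with $b'>\frac12(1+1/s+1/\kappa)$.
\end{description}

\begin{lemma}\label{lem:pd}
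Assumption (PD) implies (NED).
\end{lemma}

\paragraph{3.1.3 Weakly dependent processes.} Let $\eta(r)$ be the smallest number that can replace $Kr^{-a}$ in \eqref{D2} when $U_t^r$ is replaced by $X_t$. These are the $\eta$-coefficients of Doukhan and Louhichi (1999).
\begin{description}
\item[(WD)] We have $\kappa=1$ and $\eta(r)=O(r^{-a})$ for some $a>1$.
\end{description}

\begin{lemma}\label{lem:wd}
Under (WD), $(U_t)$ is $\eta$-approximable with exponent $a$.
\end{lemma}

\subsection{Asymptotic theory}

Our assumptions are the following.
\begin{description}
\item[(A1)] The array has a scale $G$, and $U_t=G(X_t)$ is $\eta$-approximable with an exponent $a>1$.
\item[(A2)] The array is locally strictly stationary.
\end{description}
Weak convergence and asymptotic tightness in $\ell^\infty(\R^d)$ are understood as in van der Vaart and Wellner (1996).

\begin{thm}\label{thm:main}
Under (A1), the sequence $Z_n$ is asymptotically tight in $\ell^\infty(\R^d)$. If (A2) also holds, then $\Gamma_q^\vartheta(x,y)$ converges as $q\to\infty$ to a limit $\Gamma^\vartheta(x,y)$, uniformly in $\vartheta,x,y$. Moreover, $Z_n$ converges weakly to a centered Gaussian process $Z$ with
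\[
\E\,Z(x)Z(y)=\int_0^1\Gamma^\vartheta(x,y)\,d\vartheta .
\]
The paths of $Z$ are uniformly continuous for the semimetric $|G(x)-G(y)|$.
\end{thm}

Together with Lemmas~\ref{lem:ned}--\ref{lem:wd}, this gives the results announced in the Introduction.

\begin{cor}\label{cor:main}
Let $(X_t)$ be a strictly stationary sequence in $\R^d$ whose $d$ marginal distribution functions are $\kappa$-H\"older. If (NED), (PD) or (WD) holds, then $Z_n$ converges weakly in $\ell^\infty(\R^d)$ to a continuous centered Gaussian process. Its covariance is the Ces\`aro sum of the series $\sum_{k\in\Z}\Cov(\I{X_0\le x},\I{X_k\le y})$.
\end{cor}

\begin{rem}
Nothing is assumed about the joint law of the coordinates of $X_t$, and $d$ enters only through constants. The dimension is removed by Lemma~\ref{lem:common}. In that lemma, the factor $N$ that a union bound over $N$ functions would produce is replaced by $N^{1/k}$, with $k$ arbitrary.
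\end{rem}

\subsection{Sharpness of the exponents}

None of the strict inequalities for $b$, $b'$ and $a$ in (NED), (PD) and (WD) can be relaxed.

\begin{thm}\label{thm:sharp}
For every $\kappa\in(0,1]$ there is a stationary causal function $(X_t)$ of i.i.d.\ innovations $(\xi_t)$, with distribution function $x^\kappa$ on $[0,1]$, such that:
\begin{description}
\item[(i)] there are functions $X_t^{(r)}$ of $\xi_{t-r},\dots,\xi_t$ such that, for every $s\in[1,\infty)$,
\[
\|X_t-X_t^{(r)}\|_s=O\big(r^{-(1/s+1/\kappa)/2}\big)\quad\text{and}\quad\Delta_s(k)=O\big(k^{-(1+1/s+1/\kappa)/2}\big);
\]
\item[(ii)] if $\kappa=1$, then $\eta(r)=O(1/r)$;
\item[(iii)] the finite-dimensional distributions of $Z_n$ converge to Gaussian laws, but $Z_n$ is not tight in the Skorokhod space $D[0,1]$.
\end{description}
\end{thm}

\begin{rem}
For $\kappa=1$, this process has uniform marginals and satisfies $\sum_k\Delta_s(k)<\infty$ for every finite $s$. The usual short-range dependence condition for causal processes therefore does not imply Donsker's theorem.
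\end{rem}

\section{Conclusions}

We have found the critical exponents in Donsker's theorem under near-epoch dependence, physical dependence and $\eta$-weak dependence. They do not depend on the dimension, and they remain valid under local strict stationarity. Under (NED) and (WD), the covariances of indicators are never shown to be summable. Control of the Fej\'er means of the copula spectrum takes the place of summability.

Some questions remain. Our proofs use the polynomial margin in the assumptions, so we do not know which logarithmic factors are needed at the critical exponents. We have not determined the critical exponent for $\Delta_s$ with $s<2$, nor that for $\eta$ with $\kappa<1$. It would also be useful to treat lag-window estimators of copula spectra under Definition~\ref{def:app}.

\section*{References}
\begin{small}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}\setlength{\parsep}{1pt}}
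\item Andrews, D.W.K. (1984). Non-strong mixing autoregressive processes. {\it J. Appl. Probab.} 21.
\item Berkes, I., H\"ormann, S. and Schauer, J. (2009). Asymptotic results for the empirical process of stationary sequences. {\it Stochastic Process. Appl.} 119.
\item Berkes, I. and Philipp, W. (1977). An almost sure invariance principle for the empirical distribution function of mixing random variables. {\it Z. Wahrsch. verw. Gebiete} 41.
\item Billingsley, P. (1968). {\it Convergence of Probability Measures}. Wiley.
\item Birr, S., Volgushev, S., Kley, T., Dette, H. and Hallin, M. (2017). Quantile spectral analysis for locally stationary time series. {\it J. R. Stat. Soc. B} 79. arXiv:1404.4605.
\item Borovkova, S., Burton, R. and Dehling, H. (2001). Limit theorems for functionals of mixing processes with applications to $U$-statistics and dimension estimation. {\it Trans. Amer. Math. Soc.} 353.
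\item Bourgain, J. (1985). On Lipschitz embedding of finite metric spaces in Hilbert space. {\it Israel J. Math.} 52.
\item Dedecker, J. (2010). An empirical central limit theorem for intermittent maps. {\it Probab. Theory Related Fields} 148.
\item Dedecker, J. and Prieur, C. (2007). An empirical central limit theorem for dependent sequences. {\it Stochastic Process. Appl.} 117.
\item Dehling, H., Durieu, O. and Voln\'y, D. (2009). New techniques for empirical processes of dependent data. {\it Stochastic Process. Appl.} 119.
\item Dette, H., Hallin, M., Kley, T. and Volgushev, S. (2015). Of copulas, quantiles, ranks and spectra: an $L_1$-approach to spectral analysis. {\it Bernoulli} 21.
\item Donsker, M.D. (1952). Justification and extension of Doob's heuristic approach to the Kolmogorov--Smirnov theorems. {\it Ann. Math. Statist.} 23.
\item Doukhan, P., Fermanian, J.-D. and Lang, G. (2009). An empirical central limit theorem with applications to copulas under weak dependence. {\it Stat. Inference Stoch. Process.} 12.
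\item Doukhan, P. and Louhichi, S. (1999). A new weak dependence condition and applications to moment inequalities. {\it Stochastic Process. Appl.} 84.
\item Doukhan, P. and Wintenberger, O. (2007). An invariance principle for weakly dependent stationary general models. {\it Probab. Math. Statist.} 27.
\item Durieu, O. and Tusche, M. (2014). An empirical process central limit theorem for multidimensional dependent data. {\it J. Theoret. Probab.} 27.
\item Hoffmann-J\o rgensen, J. (1974). Sums of independent Banach space valued random variables. {\it Studia Math.} 52.
\item Ibragimov, I.A. (1975). A note on the central limit theorem for dependent random variables. {\it Theory Probab. Appl.} 20.
\item Nagaev, S.V. (1979). Large deviations of sums of independent random variables. {\it Ann. Probab.} 7.
\item Newman, C.M. (1980). Normal fluctuations and the FKG inequalities. {\it Comm. Math. Phys.} 74.
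\item Phandoidaen, N. and Richter, S. (2022). Empirical process theory for nonsmooth functions under functional dependence. {\it Electron. J. Stat.} 16.
\item Prieur, C. (2002). An empirical functional central limit theorem for weakly dependent sequences. {\it Probab. Math. Statist.} 22.
\item Rio, E. (2000). {\it Th\'eorie asymptotique des processus al\'eatoires faiblement d\'ependants}. Springer.
\item van der Vaart, A.W. and Wellner, J.A. (1996). {\it Weak Convergence and Empirical Processes}. Springer.
\item Wu, W.B. (2005). Nonlinear system theory: another look at dependence. {\it Proc. Natl. Acad. Sci. USA} 102.
\item Wu, W.B. (2008). Empirical processes of stationary sequences. {\it Statist. Sinica} 18.
\end{list}
\end{small}

\section*{Appendix}
\setcounter{section}{0}
\renewcommand{\thesection}{A.\arabic{section}}

Section~\ref{app:main} proves the results of Section~\ref{sec:theory}, up to four statements needed for Theorem~\ref{thm:main}. Section~\ref{app:prob} develops the tools, and Section~\ref{app:det} proves those four statements. The letter $C$ denotes constants that do not depend on $n$, nor on the time intervals and functions under consideration.

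\section{Proofs for the main results}\label{app:main}

\subsection{Proofs of the results in Section \ref{sec:ex}}

\noindent{\bf Proof of Lemma~\ref{lem:ned}.}
Let $a:=\min\{a_0,2b/(1/s+1/\kappa)\}>1$. Put $U_t^r:=G(X_t^{(\lfloor r/3\rfloor)})$ for $r\ge3$, and $U^r_t:=U_t$ for $r\le2$. We have $|G(x)-G(x')|\le C(1\wedge|x-x'|)^\kappa$ and $s\ge\kappa$. For $\delta\ge r^{-a/2}$, Markov's inequality therefore gives
\[
\delta\,\p(|U_t-U_t^r|>\delta)\le C\delta^{1-s/\kappa}r^{-bs}\le Cr^{a(s/\kappa-1)/2-bs}\le Cr^{-a}.
\]
This is \eqref{D1}. On the unit cube, $\varphi$ stays within $|I|\,\Lip\varphi$ of a constant. For $r\ge3$, the covariance inequality for bounded strongly mixing variables then bounds the left-hand side of \eqref{D2} by $4\alpha(\lceil r/3\rceil)|I|\,\Lip\varphi$. For $r\le2$ it is at most $2|I|\,\Lip\varphi$. \qed

\medskip
\noindent{\bf Proof of Lemma~\ref{lem:pd}.}
Put $X_t^{(r)}:=\E(X_t\mid\xi_t,\dots,\xi_{t-r})$. The martingale differences $X_t^{(k)}-X_t^{(k-1)}$ have $L^s$ norm at most $\Delta_s(k)$. By Burkholder's inequality, $\|X_t-X_t^{(r)}\|_s^2\le C\sum_{k>r}\Delta_s(k)^2$. Hence (NED) holds with $b=b'-1/2$. \qed

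\medskip
\noindent{\bf Proof of Lemma~\ref{lem:wd}.}
Take $U_t^r:=U_t$ and use the fact that $G$ is Lipschitz. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Decreasing $a$ preserves \eqref{D1} and \eqref{D2}, so we assume $1<a\le2$. We fix $p\in(2,2a)$. For $B\subset[n]$ and a bounded function $h$ on $\R^d$, let
\[
S_B(h):=\sum_{t\in B}\big(h(U_t)-\E h(U_t)\big),
\]
and write $1_u$ for the indicator of $\{u':u'\le u\}$. By \eqref{scale}, the coordinates of $U_t$ have $K$-Lipschitz distribution functions. Moreover, almost surely no $X_t^{[i]}$ lies in one of the countably many maximal intervals on which $G_i$ is constant. Hence, almost surely, $Z_n(x)=n^{-1/2}S_{[n]}(1_{G(x)})$ for all $x$.

For $u\in[0,1]^d$, let $u^{(j)}$ be obtained by rounding each coordinate up to a multiple of $2^{-j}$. Let $j_n:=\lfloor\eps_0\log_2n\rfloor$, where $\eps_0\in(0,(a-1)/4]$ is a small constant chosen in Section~\ref{app:coarse}. We show in Section~\ref{app:det} that, under (A1),
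\begin{equation}\label{fine}
\sup_u\big|S_{[n]}(1_u-1_{u^{(j_n)}})\big|=o_\p(\sqrt n),
\end{equation}
and that, for every $\eps>0$,
\begin{equation}\label{coarse}
\lim_{j_0\to\infty}\limsup_{n\to\infty}\p\Big(\sup_u\big|S_{[n]}(1_{u^{(j_n)}}-1_{u^{(j_0)}})\big|>\eps\sqrt n\Big)=0.
\end{equation}
If (A2) holds as well, we show that
\begin{equation}\label{cov}
\Gamma_q^\vartheta\to\Gamma^\vartheta\ \text{ uniformly},\qquad \Cov\big(Z_n(x),Z_n(y)\big)\to\int_0^1\Gamma^\vartheta(x,y)\,d\vartheta,
\end{equation}
and that, for all $x_1,\dots,x_l$,
\begin{equation}\label{fidi}
\big(Z_n(x_1),\dots,Z_n(x_l)\big)\ \text{ is asymptotically normal, with the covariances in \eqref{cov}}.
\end{equation}

By Lemma~\ref{lem:var} below, the variance of $Z_n(x)$ is bounded. The sets on which $G(x)^{(j_0)}$ is constant form a finite partition of $\R^d$. Thus \eqref{fine} and \eqref{coarse} give asymptotic tightness, by Theorem~1.5.6 in van der Vaart and Wellner (1996). With \eqref{fidi}, their Theorem~1.5.4 gives weak convergence to a tight Gaussian process $Z$. Its paths are uniformly continuous for the semimetric $\|Z(x)-Z(y)\|_2$ (their Example~1.5.10). By \eqref{cov} and Lemma~\ref{lem:var}, this semimetric is at most $C|G(x)-G(y)|^\nu$ for some $\nu>0$. \qed

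\subsection{Proof of Theorem \ref{thm:sharp}}

Let $\xi_t=(Q_t,\zeta_t)$ be i.i.d., with independent components, $\p(Q_t=j)=2^{-j}$ for $j\ge1$, and $\zeta_t$ standard normal. With $\Phi$ the standard normal distribution function, define
\[
V_{t,j}:=2^{-j}\sum_{i=1}^{4^j}\zeta_{t-i},\qquad U_t:=2^{-Q_t}\big(1+\Phi(V_{t,Q_t})\big),\qquad X_t:=U_t^{1/\kappa}.
\]
Each $V_{t,j}$ is standard normal and independent of $Q_t$. Given $Q_t=j$, the variable $U_t$ is therefore uniform on $(2^{-j},2^{1-j})$. Hence $U_t$ is uniform on $(0,1)$.

(i) Define $X_t^{(r)}$ in the same way as $X_t$, with $V_{t,j}$ replaced by $0$ whenever $4^j>r$. Then
\[
\E|X_t-X_t^{(r)}|^s\le C\sum_{j:\,4^j>r}2^{-j}2^{-js/\kappa}\le Cr^{-(1+s/\kappa)/2}.
\]
Now replace $\xi_{t-k}$, $k\ge1$, by an independent copy $(Q',\zeta')$. On $\{Q_t=j\}$, this changes $X_t$ only if $4^j\ge k$, and then by at most $C2^{-j/\kappa}2^{-j}|\zeta_{t-k}-\zeta'|$. Thus
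\[
\Delta_s(k)^s\le C\sum_{j:\,4^j\ge k}2^{-j(1+s/\kappa+s)}\le Ck^{-(1+s/\kappa+s)/2}.
\]

(ii) If $I'$ follows $I$ at distance $r\ge2$, then $(X_t^{(r-1)})_{t\in I'}$ is independent of $(X_t)_{t\in I}$. Hence $\eta(r)\le2\|X_0-X_0^{(r-1)}\|_1=O(1/r)$ when $\kappa=1$. Also $\eta(1)\le2$.

(iii) For $u\ge2^{-j}$, the indicator $\I{U_t\le u}$ is a function of $\xi_{t-4^j},\dots,\xi_t$. The central limit theorem for finitely dependent sequences gives the convergence of the finite-dimensional distributions.

Let now $n=4^j$. The vector $(V_{t,j})_{t\in[n]}$ has the law of $(W(t/n)-W(t/n-1))_{t\in[n]}$, where $W$ is a two-sided Brownian motion. Therefore
\[
\p\big(V_{t,j}>0\text{ for all }t\in[n]\big)\ge\p\Big(\sup_{|v|\le1}|W(v)-v|<1/2\Big)>0,
\]
and the lower bound does not depend on $j$. On the event on the left, none of $U_1,\dots,U_n$ falls in $(2^{-j},3\cdot2^{-j-1}]$, whereas the expected number of such points is $\sqrt n/2$. So $Z_n$ has increment $-1/2$ over an interval that shrinks to $0$ as $j\to\infty$. The elements of a compact subset of $D[0,1]$ are uniformly right-continuous at $0$, so $Z_n$ is not tight. \qed

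\section{Some probabilistic details}\label{app:prob}

Assumption (A1) is in force throughout this section.

\subsection{Shifting and smoothing the quantile levels}

Let $\cH$ be the set of functions $h=f-g$, where $f$ and $g$ are of the form $\int1_u\,\varpi(du)$ with $\varpi$ a measure on $\R^d$ of mass at most one. Each $h\in\cH$ comes with a fixed representation of this kind, and $|h|\le1$. Let
\[
\cH(\rho):=\Big\{h\in\cH:\max_{t\in[n]}\E|h(U_t)|\le\rho\Big\}.
\]
Note that $1_u-1_{u'}\in\cH(dK|u-u'|)$. With $\one:=(1,\dots,1)$ and $v\in\R$, define the shifted function $h_v\in\cH$ by
\[
h_v(u):=f(u-v\one)-g(u+v\one).
\]
Since $f$ and $g$ are coordinatewise non-increasing, $h_v$ is non-decreasing in $v$, and
\begin{equation}\label{shift}
h_v(u)\le h_{v+|u-u'|}(u'),\qquad \E\,(h_{v'}-h_v)(U_t)\le2dK(v'-v)\quad(v\le v').
\end{equation}
In particular, $h\in\cH(\rho)$ implies $h_v\in\cH(\rho+2dK|v|)$.

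Given $r\ge1$ and $\delta\ge r^{-a/2}$, put
\[
h^+:=\frac1\delta\int_\delta^{2\delta}h_v\,dv,\qquad h^-:=\frac1\delta\int_{-2\delta}^{-\delta}h_v\,dv .
\]
By the first part of \eqref{shift}, both functions are $2/\delta$-Lipschitz. For $B\subset[n]$, let
\[
W_B^\pm(h):=\sum_{t\in B}\big(h^\pm(U_t^r)-\E h^\pm(U^r_t)\big),\qquad N_B:=\sum_{t\in B}\I{|U_t-U_t^r|>\delta},
\]
and $\Xi_B:=2N_B+8dK|B|\delta$.

\begin{lemma}\label{lem:sand}
For $h\in\cH$, $B\subset[n]$ and $\delta\ge r^{-a/2}$,
\begin{gather}
|S_B(h)|\le\max_\pm|W_B^\pm(h)|+\Xi_B,\qquad \max_\pm|W_B^\pm(h)|\le\max_{v\in\{0,\pm3\delta\}}|S_B(h_v)|+\Xi_B,\label{sand}\\
\E N_B\le K|B|r^{-a}/\delta,\qquad \E|W_B^+(h)-S_B(h)|\le C|B|\delta.\label{L1}
\end{gather}
Suppose that each of $B_2,\dots,B_m$ follows the preceding set at distance $r$, and that $B_1,\dots,B_m$ have at most $L$ elements in total. Then, for $\omega\in\R$,
\begin{equation}\label{char}
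\Big|\E\, e^{i\omega\sum_bW^\pm_{B_b}(h)}-\prod_b\E\, e^{i\omega W^\pm_{B_b}(h)}\Big|\le8KmL|\omega|\,r^{-a}/\delta .
\end{equation}
\end{lemma}

\begin{proof}
Write $I_t:=\I{|U_t-U_t^r|>\delta}$. By \eqref{D1}, $\E I_t\le Kr^{-a}/\delta\le K\delta$. By \eqref{shift},
\begin{equation}\label{term}
\begin{aligned}
h(U_t)-2I_t&\le h^+(U_t^r)\le h_{3\delta}(U_t)+2I_t,\\
h_{-3\delta}(U_t)-2I_t&\le h^-(U_t^r)\le h(U_t)+2I_t .
\end{aligned}
\end{equation}
Hence $\E h^\pm(U_t^r)$ is within $8dK\delta$ of both $\E h(U_t)$ and $\E h_{\pm3\delta}(U_t)$, and $\E|h^+(U_t^r)-h(U_t)|\le8dK\delta$. Centering and summing over $t$ gives \eqref{sand} and \eqref{L1}.

For \eqref{char} we argue as in Newman (1980) and split off one factor at a time. Each step costs four covariances between sines and cosines. These have Lipschitz constants at most $2|\omega|/\delta$, so \eqref{D2} applies.
\end{proof}

Below, {\it cutting an interval into blocks of length $q$} means splitting it into consecutive intervals of length $q$, the last of which may be shorter. A star indicates that the vectors $(U_t,U_t^r)_{t\in B_b}$ belonging to different blocks $B_b$ have been replaced by independent copies.

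\begin{lemma}\label{lem:dec}
There is a constant $C_0$ with the following property. Let an interval $J$ with $|J|\le L$ be cut into at most $m$ blocks $B_b$ of length $q$. Let $h\in\cH$, $y\ge Lq^{-a/2}$ and $\delta:=y/L$. Then
\[
\p\big(|S_J(h)|>C_0y\big)\le C\max_{\Pi,v}\p\Big(\Big|\sum_{b\in\Pi}S^*_{B_b}(h_v)\Big|>y\Big)+C\,\frac{mL^2}{q^ay^2},
\]
where $v\in\{0,\pm3\delta\}$ and $\Pi$ is either the set of odd indices or the set of even indices.
\end{lemma}

\begin{proof}
Take $r=q$, and let $D$ be the union of the blocks with $b\in\Pi$. Put $c_0:=8dK+2$ and $e_0:=L^2q^{-a}y^{-2}$. We have $\Xi_D\le c_0y$ unless $N_D>y$, and this event has probability at most $Ke_0$ by \eqref{L1}. The same holds for the starred variables. These also satisfy \eqref{sand}, because \eqref{term} holds term by term. With $z:=(c_0+1)y$, we get
\begin{align*}
\p\big(|S_D(h)|>2z+c_0y\big)&\le\sum_\pm\p\big(|W_D^\pm(h)|>2z\big)+Ke_0,\\
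\p\big(|W_D^{\pm*}(h)|>z\big)&\le\sum_v\p\big(|S_D^*(h_v)|>y\big)+Ke_0 .
\end{align*}
Fix a smooth function $\psi$ lying between the indicators of $[-1,1]$ and $[-2,2]$. Fourier inversion and \eqref{char} give
\[
\big|\E\psi(W_D^\pm(h)/z)-\E\psi(W_D^{\pm*}(h)/z)\big|\le CmLq^{-a}/(\delta z)\le Cme_0 .
\]
Hence $\p(|W_D^\pm(h)|>2z)\le\p(|W_D^{\pm*}(h)|>z)+Cme_0$. Adding the two parities proves the lemma with $C_0=2(3c_0+2)$.
\end{proof}

\subsection{Moments and Fej\'er means}

Let $\Psi(L)$ be the supremum of $\|S_J(h)\|_p$ over all $n$, all $h\in\cH$ and all intervals $J\subset[n]$ with $|J|\le L$.

\begin{lemma}\label{lem:mom}
For every $\beta>1/2$, there is a constant $C$ such that $\Psi(L)\le CL^\beta$ for all $L\ge1$.
\end{lemma}

\begin{proof}
The claim is trivial for $\beta=1$. Suppose that it holds for some $\beta>1/2$. Put $c:=(a-p/2)/(1+a)\in(0,1)$, $q:=\lceil L^{1-c}\rceil$ and $m:=\lceil L^c\rceil$. Since $a(1-c)=p/2+c>1$, Lemma~\ref{lem:dec} applies to all $y\ge\sqrt L$. Together with the Marcinkiewicz--Zygmund inequality for independent variables, it gives
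\[
\p\big(|S_J(h)|>C_0y\big)\le C\big(\sqrt m\,\Psi(q)/y\big)^p+CmL^2q^{-a}y^{-2}.
\]
Integrate against $y^{p-1}dy$ over $[\sqrt L,2L]$. As $|S_J(h)|\le2L$, we obtain
\[
\Psi(L)^p\le CL^{p/2}+C\log(2L)\big(\sqrt m\,\Psi(q)\big)^p+CmL^pq^{-a}.
\]
By the choice of $c$, the last term is at most $CL^{p/2}$. Also $\sqrt m\,\Psi(q)\le CL^{\beta-c(\beta-1/2)}$. So the claim holds with $\beta-1/2$ replaced by $(1-c/2)(\beta-1/2)$. Iterating this step proves the lemma.
\end{proof}

The next lemma bounds the sum of the copula cross-covariances across a cut in time.

\begin{lemma}\label{lem:cut}
There is $\mu\in(0,1]$ such that $|\Cov(S_A(h),S_B(h'))|\le C\ell^{1-\mu}$ for all $h,h'\in\cH$ and all adjacent intervals $A,B$ of length at most $\ell$.
\end{lemma}

\begin{proof}
Let $A$ be the interval on the left. Put $c:=(a-1)/(a+2)$ and
\[
r:=\lceil\ell^{1-c}\rceil,\qquad\delta:=\ell^{-1/2-c},\qquad y:=\ell^{(1+c)/2}.
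\]
Then $\delta\ge r^{-a/2}$. We use Lemma~\ref{lem:mom} with $\beta=1/2+\eps$. Let $B'$ be $B$ without its first $r$ points. Replacing $B$ by $B'$ changes the covariance by at most $\Psi(\ell)\Psi(r)\le C\ell^{1-c/2+2\eps}$.

Write $Y:=S_A(h)$ and $Y':=S_{B'}(h')$, and let $T$ be the projection of $\R$ onto $[-y,y]$. We have
\[
\|Y-T(Y)\|_2^2\le y^{2-p}\Psi(\ell)^p\le C\ell^{1+p\eps-c(p-2)/2},
\]
and the same bound holds for $Y'$. Replacing $Y,Y'$ by $T(Y),T(Y')$ therefore changes the covariance by at most $C\ell^{1+(1+p/2)\eps-c(p-2)/4}$.

By \eqref{L1}, replacing these in turn by $T(W_A^+(h))$ and $T(W_{B'}^+(h'))$ costs at most $Cy\ell\delta=C\ell^{1-c/2}$. Finally, by \eqref{D2}, the covariance of the last two variables is at most $Cy\ell r^{-a}/\delta\le Cy\ell\delta$ in absolute value. It remains to take $\eps$ small.
\end{proof}

\begin{lemma}\label{lem:var}
Let an interval $J$ be cut into blocks $B_b$ of length $q$. Then, for $h,h'\in\cH$,
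\begin{equation}\label{add}
\Big|\Cov\big(S_J(h),S_J(h')\big)-\sum_b\Cov\big(S_{B_b}(h),S_{B_b}(h')\big)\Big|\le C|J|q^{-\mu}.
\end{equation}
With $\nu:=\mu/4$, we have $\Var\,S_J(h)\le C|J|\rho^{2\nu}$ for all $h\in\cH(\rho)$. In particular, $\Var\,S_J(h)\le C|J|$ for all $h\in\cH$.
\end{lemma}

\begin{proof}
We use the doubling argument of Ibragimov (1975). Merge the blocks in pairs, then merge the resulting intervals in pairs, and so on. At stage $i\ge0$ there are at most $|J|/(2^iq)$ mergers. By Lemma~\ref{lem:cut}, each of them changes the sum of covariances by at most $C(2^iq)^{1-\mu}$. Summing over $i$ gives \eqref{add}.

For the second claim we may assume $0<\rho\le1$. Take $q=\lceil\rho^{-1/2}\rceil$ in \eqref{add} and use $\Var\,S_{B_b}(h)\le|B_b|^2\rho$.
\end{proof}

\subsection{A lemma on repeated large deviations}

Consider $N$ functions and many blocks. The following lemma shows that it is unlikely that one and the same function is large on all the blocks. It plays the role that the inequality of Hoffmann-J\o rgensen (1974) plays for independent variables. The use of random subsets to turn a comparison of sets into scalar Lipschitz functions is borrowed from Bourgain (1985).

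\begin{lemma}\label{lem:common}
Let $k\ge1$. Let $B_1,\dots,B_{2^k}$ be sets with at most $L$ elements in total, each following the preceding one at distance $r$. For $z$ in a set of cardinality $N$, let $Y_b(z)$ be a $\Lambda$-Lipschitz function of $(U_t^r)_{t\in B_b}$. Suppose that $\p(|Y_b(z)|>\tau)\le\pi_*$ for all $b$ and $z$, where $\tau>0$. Then
\[
\p\Big(\max_z\min_b|Y_b(z)|>(k+1)\tau\Big)\le2^ke^2(2N)^{1/k}\big(\pi_*+2KL\Lambda r^{-a}/\tau\big).
\]
\end{lemma}

\begin{proof}
Arrange the indices $b$ as the leaves of a binary tree, so that a node $\sigma$ of height $j$ is a set of $2^j$ consecutive indices. Put
\[
D_\sigma:=\Big\{z:\min_{b\in\sigma}|Y_b(z)|>(j+1)\tau\Big\},\qquad N_j:=N(2N)^{-j/k}.
\]
Call $\sigma$ {\it bad} if $|D_\sigma|>N_j$. No leaf is bad. Since $N_k=1/2$, the event in the lemma is the event that the root is bad. On this event, some bad node has two children that are not bad. There are fewer than $2^k$ nodes of height $j\ge1$. It therefore suffices to show, for each such node $\sigma$ with children $\sigma_1,\sigma_2$, that
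\begin{equation}\label{node}
\p(\sigma\text{ is bad},\ \sigma_1\text{ and }\sigma_2\text{ are not bad})\le e^2(2N)^{1/k}(\pi_*+2e_1),
\end{equation}
where $e_1:=KL\Lambda r^{-a}/\tau$.

For $i=1,2$, let $\chi_i(z)$ be the projection of $\tau^{-1}\min_{b\in\sigma_i}|Y_b(z)|-j$ onto $[0,1]$. Put $A_i(w):=\{z:\chi_i(z)>w\}$ for $w\in[0,1)$. Then
\[
D_\sigma\subset A_i(w)\subset D_{\sigma_i}.
\]
Let $\lambda:=1/N_{j-1}$. Let $R$ and $R'$ be random sets of indices $z$, independent of each other and of the data, each containing every $z$ independently with probability $1-e^{-\lambda}$. With $\max\emptyset:=0$, define
\[
H_i^R:=1-\max_{z\in R}\chi_i(z)=\int_0^1\I{R\cap A_i(w)=\emptyset}\,dw .
\]
Averaging over $R$ and $R'$ only, we obtain the non-negative random variable
\[
F:=\E_{R,R'}\big[H_1^RH_2^R-H_1^RH_2^{R'}\big]=\int_0^1\!\!\int_0^1\Big(e^{-\lambda|A_1\cup A_2|}-e^{-\lambda|A_1|-\lambda|A_2|}\Big)dw\,dw',
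\]
where $A_1=A_1(w)$ and $A_2=A_2(w')$. Let $F^*$ be defined in the same way after the data in the blocks of $\sigma_2$ have been replaced by an independent copy. For fixed $R$, the function $H_i^R$ is $\Lambda/\tau$-Lipschitz and takes values in $[0,1]$. Two applications of \eqref{D2} thus give $\E F\le\E F^*+2e_1$.

The integrand equals $e^{-\lambda|A_1\cup A_2|}(1-e^{-\lambda|A_1\cap A_2|})$, which is at most $e^{-\lambda|A_1|}\lambda|A_1\cap A_2|$. Each $z$ belongs to $A_2$ with probability at most $\pi_*$. By independence,
\[
\E F^*\le\pi_*\sup_{x\ge0}xe^{-x}\le\pi_* .
\]
The integrand also equals $e^{-\lambda|A_1|-\lambda|A_2|}(e^{\lambda|A_1\cap A_2|}-1)$. On the event in \eqref{node}, this is at least $e^{-2}\lambda|D_\sigma|\ge e^{-2}(2N)^{-1/k}$. Markov's inequality applied to $F$ yields \eqref{node}.
\end{proof}

\section{Details for the proof of Theorem \ref{thm:main}}\label{app:det}

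\subsection{Proof of \eqref{fine}}

The argument works for any $\eps_0\in(0,(a-1)/4]$. Put $\rho:=2^{-j_n}$, so that $n^{-\eps_0}\le\rho\le2n^{-\eps_0}$. Consider the grid of mesh $2^{-\lceil\log_2n\rceil}$ in $[0,1]^d$. Let $\cG$ be the set of functions $1_u-1_{u'}$, where $u,u'$ are grid points with $|u-u'|\le\rho$. Then $\cG\subset\cH(dK\rho)$ and $|\cG|\le(3n)^{2d}$.

Every $u\in[0,1]^d$ lies between two grid points $u^-\le u\le u^+$ that are within $1/n$ of $u$ and within $\rho$ of $u^{(j_n)}$. Moreover,
\[
S_{[n]}(1_{u^-})-dK\le S_{[n]}(1_u)\le S_{[n]}(1_{u^+})+dK .
\]
It therefore suffices to prove that $\max_{h\in\cG}|S_{[n]}(h)|=o_\p(\sqrt n)$.

Choose first an integer $k$ and then an integer $M\ge2$ such that
\begin{equation}\label{kM}
2d/k\le\nu\eps_0,\qquad(2^k+3)/(2M)<\nu\eps_0 .
\end{equation}
Let $m:=\lceil n^{1/(2M)}\rceil$, so that $\sqrt n\le m^M\le2^M\sqrt n$. For $0\le i\le M+1$ and $y>0$, put $L_i:=\lceil n/m^i\rceil$ and
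\[
P_i(y):=\max_J\p\Big(\max_{h\in\cG}|S_J(h)|>y\sqrt n\Big),
\]
where $J$ runs over the intervals with $|J|\le L_i$. We must show that $P_0(y)\to0$. Since $L_{M+1}=o(\sqrt n)$, we have $P_{M+1}(y)=0$ for large $n$. In what follows, $y$ is fixed, $n$ is large, and constants may depend on $y$, $k$ and $M$.

\medskip
\noindent{\it Choice of parameters.}
Fix $i\le M$. Write $L:=L_i$ and $q:=L_{i+1}=\lceil L/m\rceil$, and note that $2^{-M}\sqrt n\le L\le2n/m^i$. Cut an interval $J$ with $|J|\le L$ into at most $m$ blocks of length $q$. We apply Lemma~\ref{lem:sand} with
\[
r:=q,\qquad\delta:=\rho\,m^{i-M},\qquad\text{and we put}\qquad\tau:=\frac{y\sqrt n}{4m(k+1)} .
\]
Then $\delta\le\rho$, $q\delta\le2\rho\sqrt n/m=o(\tau)$ and $1/\delta\le CLn^{\eps_0-1/2}$. Since $a\le2$,
\[
q^{-a}\delta^{-2}\le Cm^aL^{2-a}n^{2\eps_0-1}\le Cm^2n^{-(a-1)/2}\to0
\]
by \eqref{kM}. So $\delta\ge r^{-a/2}$, as the lemma requires. Next, using $L\ge2^{-M}\sqrt n$,
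\[
e_2:=\frac{Lq^{-a}}{\delta\tau}\le Cm^{1+a}L^{2-a}n^{\eps_0-1}\le C\,\frac Ln\,m^3n^{-(a-1)/4}.
\]
Let $\Omega_0:=\{N_J\le\tau/8\}$. By \eqref{L1}, $\p(\Omega_0^c)\le8Ke_2$. On $\Omega_0$ we have $\Xi_B\le\tau/2$ for every block $B$. For $h\in\cG$, the functions $h$ and $h_{\pm3\delta}$ belong to $\cH(C\rho)$. Hence \eqref{sand}, Lemma~\ref{lem:var} and Chebyshev's inequality give
\begin{equation}\label{pistar}
\p\big(|W_B^\pm(h)|>\tau\big)\le8Ke_2+Cq\rho^{2\nu}\tau^{-2}\le C\,\frac Ln\,m^3n^{-2\nu\eps_0}.
\end{equation}

\noindent{\it The recursion.}
Put $A:=2^{k+3}$. Suppose that $\Omega_0$ occurs and that $|S_J(h)|>y\sqrt n$ for some $h\in\cG$, while $|S_B(h)|\le y\sqrt n/A$ for all blocks $B$. The blocks with $|S_B(h)|\le2(k+1)\tau$ contribute at most $y\sqrt n/2$ to $|S_J(h)|$. Consequently more than $2^{k+2}$ blocks satisfy $|S_B(h)|>2(k+1)\tau$. By \eqref{sand}, each of them has $|W_B^+(h)|>(k+1)\tau$ or $|W_B^-(h)|>(k+1)\tau$. We can select $2^k$ of these blocks for which the sign is the same and the indices have the same parity.

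Blocks of equal parity follow each other at distance $q$. For each of the at most $m^{2^k}$ possible selections, we apply Lemma~\ref{lem:common} with $z=(h,\pm)$, $\Lambda=2/\delta$, and $\pi_*$ given by \eqref{pistar}. This yields
\[
P_i(y)\le mP_{i+1}(y/A)+C\,\frac{L_i}n\,m^{2^k+3}\,n^{2d/k-2\nu\eps_0}.
\]
Since $m^iL_i\le2n$, it follows from \eqref{kM} that
\[
m^iP_i(y)\le m^{i+1}P_{i+1}(y/A)+o(1).
\]
After $M+1$ such steps, we obtain $P_0(y)\le m^{M+1}P_{M+1}(y/A^{M+1})+o(1)=o(1)$. \qed

\subsection{Proof of \eqref{coarse}}\label{app:coarse}

We use the Fuk--Nagaev inequality (Nagaev, 1979, Corollary~1.8): for independent centered $Y_b$ and $y>0$,
\[
\p\Big(\Big|\sum_bY_b\Big|>y\Big)\le C_py^{-p}\sum_b\E|Y_b|^p+2\exp\Big(-c_py^2\Big/\sum_b\E Y_b^2\Big),
\]
where $C_p$ and $c_p>0$ depend only on $p$. Put
\[
c:=\frac{a-1}{2(a+1)},\qquad\lambda:=\min\Big\{\frac{a-1}2,\frac{c(p-2)}4\Big\},\qquad\eps_0:=\frac\lambda{2(d+1)}\le\frac{a-1}4,
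\]
and let $q:=\lceil n^{1-c}\rceil$ and $m:=\lceil n^c\rceil$.

For $1\le j\le j_n$, there are at most $(2^j+1)^d$ functions of the form $h=1_{u^{(j)}}-1_{u^{(j-1)}}$, and they belong to $\cH(dK2^{-j})$. Let $y_j:=2^{-\nu j/2}\sqrt n$. We have $y_j\ge n^{1/2-(a-1)/4}\ge nq^{-a/2}$, so Lemma~\ref{lem:dec} applies with $L=n$ and $y=y_j$. As $\delta=y_j/n\le2^{-j}$, the shifted functions $h_v$ in that lemma belong to $\cH(C2^{-j})$.

The remainder in Lemma~\ref{lem:dec} satisfies $mn^2q^{-a}y_j^{-2}\le C2^jn^{-(a-1)/2}$. By Lemma~\ref{lem:mom} with $\beta$ close to $1/2$, we have $m\Psi(q)^py_j^{-p}\le C2^jn^{-c(p-2)/4}$. By Lemma~\ref{lem:var}, the variances of the block sums add up to at most $Cn2^{-2\nu j}$. Hence, for some $c'>0$,
\[
\p\big(|S_{[n]}(h)|>C_0y_j\big)\le C\exp(-c'2^{\nu j})+C2^jn^{-\lambda}.
\]
Summing over $h$ and over $j_0<j\le j_n$ gives
\begin{multline*}
\p\Big(\sup_u\big|S_{[n]}(1_{u^{(j_n)}}-1_{u^{(j_0)}})\big|>C_0\sqrt n\sum_{j>j_0}2^{-\nu j/2}\Big)\\
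\le C\sum_{j>j_0}2^{dj}\exp(-c'2^{\nu j})+Cn^{\eps_0(d+1)-\lambda}.
\end{multline*}
The last term tends to zero as $n\to\infty$, and both series tend to zero as $j_0\to\infty$. \qed

\subsection{Proof of \eqref{cov}}

Write $C_B(x,y):=\Cov(S_B(1_{G(x)}),S_B(1_{G(y)}))$. Definition~\ref{def:lss} also controls the one-dimensional laws, as one sees by letting $y\to\infty$. It follows that $\gamma_k^\vartheta(x,y)$ is Lipschitz in $\vartheta$. It also follows that, for an interval $B$ of length $q$ within distance $\ell\ge q$ of $n\vartheta$,
\begin{equation}\label{loc}
\big|C_B(x,y)-q\,\Gamma_q^\vartheta(x,y)\big|\le Cq^2\ell/n .
\end{equation}
Apply \eqref{add} to an interval of length $qq'$ starting at $\lceil n\vartheta\rceil$, and let $n\to\infty$. By \eqref{loc}, we get $|\Gamma^\vartheta_{qq'}-\Gamma_q^\vartheta|\le Cq^{-\mu}$. Hence $|\Gamma_q^\vartheta-\Gamma_{q'}^\vartheta|\le C(q^{-\mu}+q'^{-\mu})$, and $\Gamma_q^\vartheta$ converges uniformly.

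Now apply \eqref{add} to $J=[n]$, and use \eqref{loc} on each full block. For fixed $q$,
\[
\Big|\frac1nC_{[n]}(x,y)-\int_0^1\Gamma_q^\vartheta(x,y)\,d\vartheta\Big|\le Cq^{-\mu}+Cq^2/n .
\]
Let $n\to\infty$ and then $q\to\infty$. \qed

\subsection{Proof of \eqref{fidi}}

By the Cram\'er--Wold device, it suffices to consider $h=\sum_i\lambda_i1_{G(x_i)}$ with $\sum_i|\lambda_i|\le1$. Then $h\in\cH$, and by \eqref{cov}, $n^{-1}\Var\,S_{[n]}(h)$ has a limit $v_0\ge0$. Fix $0<c<(a-1)/(2+3a)$ and put
\[
q:=\lceil n^{1-c}\rceil,\qquad r:=\lceil n^{1-3c}\rceil,\qquad\delta:=r^{-a/2}.
\]
Cut $[n]$ into $m\le\lceil n^c\rceil$ blocks of length $q$. Remove the last $r$ points of each block, and call what remains $B_1,\dots,B_m$. By Lemma~\ref{lem:var},
\begin{gather*}
\Big\|S_{[n]}(h)-\sum_bS_{B_b}(h)\Big\|_2\le Cm\sqrt r=o(\sqrt n),\\
\Big|\Var\,S_{[n]}(h)-\sum_b\Var\,S_{B_b}(h)\Big|\le Cnq^{-\mu}+Cm\sqrt{qr}=o(n).
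\end{gather*}

The choice of $c$ ensures that $m\sqrt n\,\delta\to0$. By \eqref{L1}, the sums $\sum_bS_{B_b}(h)$ and $\sum_bW_{B_b}^+(h)$ differ by $O(n\delta)=o(\sqrt n)$ in $L^1$, and so do their starred versions. By \eqref{char}, the characteristic functions of $n^{-1/2}\sum_bW^+_{B_b}(h)$ and of its starred version differ, at any fixed point, by $O(m\sqrt n\,\delta)=o(1)$.

Thus $n^{-1/2}S_{[n]}(h)$ has the same limit in law as $n^{-1/2}\sum_bS^*_{B_b}(h)$. The latter is a sum of independent variables whose variances add up to $v_0+o(1)$. By Lemma~\ref{lem:mom}, $m\Psi(q)^pn^{-p/2}\to0$. Lyapunov's theorem shows that the limit is $\mathcal N(0,v_0)$; if $v_0=0$, Chebyshev's inequality gives the same conclusion. \qed

\end{document}
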